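# Symmetry breaking operators of Ibukiyama type at every complex weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restrict a holomorphic line bundle on an irreducible symmetric tube domain to the block-diagonal subdomain defined by an idempotent. For every complex weight and every irreducible target vector bundle, we prove that the space of symmetry breaking operators has dimension at most one, and we determine when it is nonzero. The result holds in every rank, at all singular weights, and for the exceptional domain.

## 1. The problem and the results

### 1.1 Setting

Let $J$ be a simple Euclidean Jordan algebra of rank $r\ge2$ and Peirce constant $a$, with $(x,y)=\operatorname{tr}(xy)$. As in Clerc's paper [Cl], a complete system $\mathbf c$ of orthogonal idempotents defines a subalgebra $J(\mathbf c)$, tube domains $T'\subset T$, and groups $L(\mathbf c)\subset G(\mathbf c)$. Let $\mathfrak l'$ be the complexified Lie algebra of $L(\mathbf c)$.

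For $\lambda\in\mathbb C$, let $\pi_\lambda$ be the scalar representation on $\mathcal O(T)$ in which the inversion has multiplier $(\det z)^{-\lambda}$. We pass to universal covers as needed. A *symmetry breaking operator* is a continuous $G(\mathbf c)$-map from $\pi_\lambda$ to the holomorphic sections of an irreducible homogeneous bundle on $T'$.

On the space $\mathcal P$ of polynomials in $x\in J_{\mathbb C}$, define the Bessel operators $\mathcal B_u$ by
$$\mathcal B_u e^{(z,x)}=\big[(P(z)u,x)+\lambda(z,u)\big]e^{(z,x)},\tag{1}$$
and put
$$\mathrm{Sol}_\lambda=\{q\in\mathcal P:\ \mathcal B_uq=0\text{ for all }u\in J(\mathbf c)\}.$$

Index the target bundles by irreducible finite-dimensional $\mathfrak l'$-modules $\tau$, the fibre being $\tau^*$ twisted by the character of weight $\lambda$. By the localness theorem and the F-method of Kobayashi and Pevzner [KP, I], the symmetry breaking operators are exactly the maps $\operatorname{res}\circ\, q(\partial)$ with $q\in\operatorname{Hom}_{\mathfrak l'}(\tau,\mathrm{Sol}_\lambda)$. The problem is therefore to compute
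$$m_\lambda(\tau)=\dim\operatorname{Hom}_{\mathfrak l'}(\tau,\mathrm{Sol}_\lambda).$$

Call $\lambda$ *singular* if it lies in $\Sigma=\{\frac a2 i-j:\ 0\le i<r,\ j\in\mathbb Z_{\ge0}\}$.

### 1.2 Previous results

- Böcherer [Bö] and Ibukiyama [I1] treated the Siegel case. For $2\lambda\in\mathbb Z_{\ge r}$, Ibukiyama characterized the operators by pluriharmonicity and classified them for two blocks. Clerc [Cl] extended the construction, for scalar targets, to Jordan algebras with a regular representation.
- Ibukiyama–Zagier [IZ] and Ibukiyama [I2] gave generating series in the Siegel case, for any number of blocks, away from exceptional weights.
- For holomorphic symmetric pairs, Kobayashi [K] proved multiplicity-free branching at generic weights. Nakahama [Nk] constructed the corresponding meromorphic families of operators and studied their poles.
- Kobayashi–Pevzner [KP, II] treated all weights in split rank one, including $Sp(r-1)\times Sp(1)\subset Sp(r)$, for the targets in the generic branching law. They also showed that generic multiplicity one can fail at singular weights: Rankin–Cohen operators can have multiplicity two.

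Meromorphic continuation gives no upper bound on multiplicities at singular weights, and it does not determine which new targets occur there. I know of no earlier solution of either problem for blocks of arbitrary rank. This account of the literature is from memory.

### 1.3 New results

In the three theorems, $\mathbf c=(c_1,c_2)$, with ranks $r_1,r_2\ge1$.

**Theorem A.** *For every simple Euclidean Jordan algebra, every $\lambda\in\mathbb C$ and every irreducible $\tau$, we have $m_\lambda(\tau)\le1$.*

Theorems B and C say when equality holds. For the matrix algebras, the types occurring in $\mathcal P$ are the following nonzero products of Schur modules. The superscript $T$ denotes transposition.

| $J$ | type | $\delta$ | $\tau$ |
|---|---|---|---|
| $\mathrm{Sym}(r,\mathbb R)$ | O | $2\lambda$ | $S_\mu\mathbb C^{r_1}\boxtimes S_\nu\mathbb C^{r_2}$ |
| $\mathrm{Herm}(r,\mathbb H)$ | O | $-\lambda$ | $S_{\mu^T}\mathbb C^{2r_1}\boxtimes S_{\nu^T}\mathbb C^{2r_2}$ |
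| $\mathrm{Herm}(r,\mathbb C)$ | GL | $\lambda$ | $S_\alpha U_1\boxtimes S_\beta U_1'\boxtimes S_{\beta'}U_2\boxtimes S_{\alpha'}U_2'$ |

In the last row, $\mathcal P=S\big((U_1\oplus U_2)\otimes(U_1'\oplus U_2')\big)$ with $\dim U_j=\dim U_j'=r_j$, and we put $\mu=(\alpha,\beta)$, $\nu=(\alpha',\beta')$. In all rows we call $\mu,\nu$ *labels*. In type O we set $\alpha=\beta=\mu$.

Put $\rho=(\delta-1)/2$ in type O and $\rho=\delta/2$ in type GL. For $\delta\in\mathbb Z$, define
$$A_\mu=\{\rho+\tfrac12+\alpha_i-i\}_{i\ge1},\qquad B_\mu=\{-(\rho+\tfrac12+\beta_i-i)\}_{i\ge1}.$$
The *diagram* of $\mu$ marks each point of $\rho+\frac12+\mathbb Z$ with

- $+$ if it lies only in $A_\mu$, and $-$ if it lies only in $B_\mu$;
- $\times$ if it lies in both, and $\circ$ if it lies in neither.

The *core* is the finite arrangement of $\times$'s and $\circ$'s. The *word* $w(\mu)$ is the sequence of signs, or *letters*, read from left to right. In type O the negative half of the diagram is determined by the positive half, and **only positive positions contribute to the word**. To *reduce* a word is to delete adjacent pairs $-+$ as long as possible.

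If $\mu\ne\nu$ have the same core, display the letters in which they differ:
$$w(\mu)=u_0\,\epsilon_1\,u_1\cdots\epsilon_k\,u_k,\qquad w(\nu)=u_0\,\bar\epsilon_1\,u_1\cdots\bar\epsilon_k\,u_k,$$
where $\bar\epsilon$ is the sign opposite to $\epsilon$. Call such a pair *admissible* if the following conditions hold.

**(i)** The words $u_1,\dots,u_{k-1}$ reduce to the empty word, $u_0$ reduces to a word without $-$, and $u_k$ reduces to a word without $+$.

**(ii)** In type O, let $u_0$ reduce to $+^b$. If the origin carries $\circ$, then either $b$ is odd and $k$ is even, or $b=0$ and $k$ is odd. Otherwise, $b$ and $k$ are both even.

**Theorem B.** *For the three matrix algebras, $m_\lambda(\tau)=1$ if $\mu=\nu$, or if $\delta\in\mathbb Z$ and $(\mu,\nu)$ is admissible. In all other cases $m_\lambda(\tau)=0$.*

For example, in the Siegel case at $\lambda=0$, the partitions $(4,4,2)$, $(3,1)$, $(3,3)$ have the same core. Their words are
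$${-}{+}{+}{-}{-}\cdots,\qquad {-}{+}{-}{-}{-}\cdots,\qquad {+}{+}{-}{-}{-}\cdots.$$
There is a unique operator, up to a scalar, with target $((4,4,2),(3,1))$. There is none with target $((3,3),(3,1))$.

The remaining algebras need some notation.

*Rank two, $a\ge3$.* Write $x=(s_1,s_2,v)$, with $v\in\mathbb C^a$ and $\det x=s_1s_2-v\cdot v$. Let $(p_1,p_2,n)$ denote the type of $s_1^{p_1}s_2^{p_2}Y(v)$, where $Y$ is harmonic of degree $n$.

*The Albert algebra.* Take $c_1$ primitive, so that $\mathfrak g(\mathbf c)_{\mathbb C}=\mathfrak{sl}_2\oplus\mathfrak{so}_{12}$. Write a target as $(w,N)$. Here $w$ is the weight on the upper half-plane, and $N$ is the generalized Verma module of $\mathfrak{so}_{12}$, for the Levi subalgebra $\mathfrak{so}_2\oplus\mathfrak{so}_{10}$, dual to the bundle on the second factor.

For $0\le n\le l$ with $n\equiv l\pmod 2$, let $M(l,n)$ be the generalized Verma module of highest weight
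$$(-\lambda-\tfrac l2\mid\tfrac l2,\tfrac n2,\tfrac n2,\tfrac n2,\tfrac n2).$$
If $\lambda+l\in\mathbb Z_{\le0}$, call $(l,n)$ and $(2-2\lambda-l,n)$ *partners*. In that case $M(l,n)=N_0$ begins a BGG resolution $N_0\leftarrow N_1\leftarrow\dots\leftarrow N_{10}$.

**Theorem C.** *The following targets have multiplicity one, and all others have multiplicity zero.*

1. *In rank two: $(p_1,p_2,n)$ with $p_1=p_2$ or $p_1+p_2+n+\lambda=1$.*
2. *For the Albert algebra:*
   - *for each $(l,n)$ without a partner, the targets $(\lambda+l,N)$ with $\operatorname{Hom}(N,M(l,n))\ne0$;*
   - *for each $(l,n)$ with $\lambda+l\in\mathbb Z_{\le0}$, the targets $(\lambda+l,N_i)$ for $i=0,1,10$, and $(2-\lambda-l,N_i)$ for $i=0,1,9,10$.*

The condition $\operatorname{Hom}(N,M(l,n))\neq0$ is decided by the classical list of conformally invariant operators [BC, ES]. Theorem A follows from Theorems B and C and the classification of simple Euclidean Jordan algebras.

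The proof of Theorem B replaces Ibukiyama's auxiliary Euclidean space by a superspace, which makes every singular weight accessible. It then moves one tensor factor at a time between the two blocks. Interpolation in the dimension is an idea of Brauer and Deligne. The translation functors and diagrams are adapted from work of Brundan–Stroppel, Martin, Cox–De Visscher and Ehrig–Stroppel on diagram algebras, but I do not use their structure theorems.

## 2. Nonsingular weights

In this section $\mathbf c$ may have any number of blocks. Let $\mathcal P=\bigoplus\mathcal P_{\mathbf m}$ be the Hua–Schmid decomposition. Let $\Gamma_\lambda$ act on $\mathcal P_{\mathbf m}$ by
$$(\lambda)_{\mathbf m}=\prod_{(i,j)\in\mathbf m}\big(\lambda+j-1-\tfrac a2(i-1)\big).$$

For large real $\lambda$, the Faraut–Korányi theorem [FK] expresses the invariant inner product on polynomials as $\langle\Gamma_\lambda^{-1}p,q\rangle_F$, where $\langle\,,\rangle_F$ is the Fischer product. In the invariant product, $\partial_u$ is adjoint to $\partial_{P(z)u}+\lambda(z,u)$. By (1), the Fischer adjoint of the latter operator is $\mathcal B_u$. Hence
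$$\Gamma_\lambda\mathcal B_u=\partial_u\Gamma_\lambda.\tag{2}$$
This identity is polynomial in $\lambda$, so it holds for all $\lambda$. It gives the following at once.

**Proposition 1.** *If $\lambda\notin\Sigma$, then $\mathrm{Sol}_\lambda=\Gamma_\lambda^{-1}\,\mathbb C[J(\mathbf c)^\perp]$.*

This solves Clerc's polynomial problem at nonsingular weights. It is essentially the mechanism behind [IZ, I2, Nk], and I claim no novelty for it. Together with Cauchy's formula, it proves Theorem B for $\delta\notin\mathbb Z$.

We also need a consequence of (2) at singular weights. The derivative $\partial_u$ maps $\mathcal P_{\mathbf m}$ into the sum of the components obtained by removing one box. A rectangle $(h^j)$ has only one removable box, so
$$\mathcal B_u=\big(\lambda+h-1-\tfrac a2(j-1)\big)\partial_u\quad\text{on }\mathcal P_{(h^j)}.\tag{3}$$

## 3. Traceless tensors on a superspace

In Sections 3–5, $\delta\in\mathbb Z$. Let $V$ be a complex superspace with $\dim V_{\bar0}-\dim V_{\bar1}=\delta$. In type GL, put $G=GL(V)$. In type O, give $V$ an even nondegenerate supersymmetric form and let $G$ be the full supergroup $OSp(V)$. Each argument below involves finitely many labels, and we take $\dim V_{\bar0}$ large compared with their sizes.

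We use the first fundamental theorem ([LZ] for $OSp$, [BR] for $GL$): *the invariants in a tensor product of copies of $V$ and $V^*$ are spanned by complete pairings of the factors.* In our range the pairings are linearly independent, as one sees by projecting to the even part of each factor. Thus $G$-maps between tensor spaces have a basis of Brauer diagrams, built from permutations, contractions, and insertions of the invariant two-tensor.

For a label $\mu$, let $\mathbb T=V^{\otimes|\mu|}$ in type O and $\mathbb T=V^{\otimes|\alpha|}\otimes V^{*\otimes|\beta|}$ in type GL. Let $\mathbb T^0$ be the common kernel of the contractions, whose elements we call *traceless*. Let $\mathbb I$ be the sum of the images of the insertions.

Choose a primitive idempotent $\varepsilon_\mu$ of type $\mu$ in the group algebra of $\mathfrak S_{|\mu|}$, respectively $\mathfrak S_{|\alpha|}\times\mathfrak S_{|\beta|}$. Put
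$$H_\mu=\varepsilon_\mu\mathbb T^0,\qquad Q_\mu=\varepsilon_\mu(\mathbb T/\mathbb I)\cong H_{\mu^\vee}^*,$$
where $(\alpha,\beta)^\vee=(\beta,\alpha)$. Define
$$m(\mu,\nu)=\dim(H_\mu\otimes H_{\nu^\vee})^G=\dim\operatorname{Hom}_G(Q_\nu,H_\mu).$$
Exchanging the factors, and $V$ with $V^*$, shows that $m(\mu,\nu)=m(\nu,\mu)$.

**Lemma 2.** *If $\tau\neq 0$ has labels $\mu,\nu$, then $m_\lambda(\tau)=m(\mu,\nu)$. In particular, this number is independent of the large space $V$ and of $r_1,r_2$.*

*Proof.* For the three rows of the table, put respectively
$$E_j=V\otimes\mathbb C^{r_j},\qquad E_j=V\otimes\mathbb C^{0|2r_j},\qquad E_j=(V\otimes U_j)\oplus(V^*\otimes U_j'),$$
and let $E=E_1\oplus E_2$. Send each matrix coordinate to the corresponding invariant quadric. By the fundamental theorem, this identifies $\mathcal P$ with $S(E)^G$ in the degrees considered.

An invariant Laplacian, applied to a product of pairings, either joins two pairings or closes one. Closing a pairing contributes the factor $\delta$. So the induced operator on $\mathcal P$ depends on $V$ only through $\delta$, and it is affine in $\delta$.

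When $E$ is purely even, it is a complexified Jordan representation $\Phi$ of dimension $2r\lambda$. If $Q$ is its quadratic map, differentiation gives
$$\langle\Phi(u)\partial_\xi,\partial_\xi\rangle e^{(z,Q(\xi))}=4\big[(P(z)u,Q(\xi))+\lambda(z,u)\big]e^{(z,Q(\xi))}.$$
Thus the Laplacians induce $4\mathcal B_u$ for infinitely many $\delta$, hence for all $\delta$.

The Laplacians belonging to the $j$th block act on the $j$th factor of $S(E_1)\otimes S(E_2)$. They kill a symmetric tensor exactly when all contractions of its $V$- and $V^*$-indices vanish. By Schur–Weyl duality, the multiplicity space of $\tau$ in their common kernel is $H_\mu\otimes H_{\nu^\vee}$. The odd auxiliary space accounts for the transposes in the second row. Now take $G$-invariants. ∎

### Translation functors

The *residue* of the box $(i,j)$ is $\rho+j-i$. Normalize the quadratic Casimir $C$ of $G$ so that on an $n$-fold tensor space
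$$C=2n\rho+2\sum_{i<j}(s_{ij}-e_{ij}).$$
Here $s_{ij}$ is the transposition, and $e_{ij}$ is contraction followed by insertion. In type GL, $s_{ij}$ occurs only for like factors and $e_{ij}$ only for unlike factors. The sum of all transpositions acts on a Specht module by the sum of the contents. Hence $C$ acts on $H_\mu$ and on $Q_\mu$ by twice the sum of the residues of $\mu$.

For a finite-dimensional $G$-module $M$, define an operator on $M\otimes V$ by
$$X=\tfrac12(C_{M\otimes V}-C_M\otimes1).$$
Let $F_tM$ be its generalized $t$-eigensp space and $\Pi_t$ the projection onto that space. These constructions are natural in $M$. On $(M\otimes V\otimes N)^G$ we have $C_{M\otimes V}=C_N$ and $C_{V\otimes N}=C_M$. Therefore
$$(F_tM\otimes N)^G\cong(M\otimes F_{-t}N)^G.\tag{4}$$

A label $\mu$ has at most two *$t$-successors*:

- $\mu^+$, obtained by adding a box of residue $t$ to $\alpha$;
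- $\mu^-$, obtained by removing a box of residue $-t$ from $\beta$.

In type O both operations apply to the single partition. They move a point of $A_\mu$, respectively $B_\mu$, from $t-\frac12$ to $t+\frac12$; in type O the mirror move happens too. A nonexistent label denotes the zero module.

**Lemma 3.** *There are exact sequences*
$$0\to H_{\mu^+}\to F_tH_\mu\to H_{\mu^-}\to0,\qquad 0\to Q_{\mu^-}\to F_tQ_\mu\to Q_{\mu^+}\to0,$$
*and $X=t$ on their end terms. The submodule $H_{\mu^+}$ is the traceless part of $F_tH_\mu$.*

*Proof.* We first compute $\dim\mathbb T^0$ for a tensor space with factors $V_1,\dots,V_n$, each equal to $V$ or $V^*$. Consider the invariant quadrics in $S(V_1\oplus\dots\oplus V_n)$. Their parts involving only even variables form a regular sequence when $\dim V_{\bar0}\ge2n$. This is the classical complete-intersection property of the null cone. Filtering by powers of the ideal of odd variables shows that the full quadrics also form a regular sequence.

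The multilinear part of the quotient is $\mathbb T/\mathbb I$, which has the same dimension as $\mathbb T^0$. By the Koszul resolution, this dimension is the coefficient of $z_1\cdots z_n$ in
$$\prod_i(1+Dz_i)\prod_{\substack{i<j\\ \text{contractible}}}(1-z_iz_j),\qquad D=\dim V_{\bar0}+\dim V_{\bar1}.\tag{5}$$

Contraction with an additional last factor gives an exact sequence
$$0\to(\mathbb T\otimes V)^0\to\mathbb T^0\otimes V\to\bigoplus_i\mathbb T_{\hat\imath}^0 ,$$
where $i$ runs over the factors contractible with $V$, and $\mathbb T_{\hat\imath}$ omits the $i$th factor. Expanding (5) for $\mathbb T\otimes V$ in its last variable shows that the alternating sum of the dimensions is zero. So the last map is onto.

Apply $\varepsilon_\mu$ and the branching rule for symmetric groups. The submodule becomes the sum of the $H$'s obtained by adding a box to $\alpha$. The quotient becomes the sum of those obtained by removing a box from $\beta$. The Casimir eigenvalues give the action of $X$, and hence the first sequence. The second is dual to the analogous sequence for $H_{\mu^\vee}\otimes V^*$. ∎

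The $(-t)$-successors of $\nu^\vee$ are the labels $\eta^\vee$ such that $\eta$ is a $t$-predecessor of $\nu$. So (4) and Lemma 3 give
$$\dim\operatorname{Hom}_G(Q_\nu,F_tH_\kappa)=\begin{cases}0&\text{if $\nu$ has no $t$-predecessor},\\ m(\kappa,\eta)&\text{if $\eta$ is its only $t$-predecessor}.\end{cases}\tag{6}$$

### A trace formula

Let $\mathcal E(\mu)$ be the multiset consisting of the residues of the addable boxes of $\alpha$ and the negatives of the residues of the removable boxes of $\beta$. Put
$$R_\mu(z)=\frac{\prod_{t\in\mathcal E(\mu^\vee)}(z+t)}{\prod_{t\in\mathcal E(\mu)}(z-t)}.$$
Write $o_\mu=1_{A_\mu}+1_{B_\mu}$. Counting the possible moves to the right and to the left across $t$ gives
$$-\operatorname{ord}_{z=t}R_\mu=o_\mu(t-\tfrac12)-o_\mu(t+\tfrac12).\tag{7}$$
Since $o_\mu=1$ far from the origin, $R_\mu$ determines the core.

**Lemma 4.** *The partial supertrace $\operatorname{str}_V(z-X)^{-1}$ acts on both $H_\mu$ and $Q_\mu$ by the scalar*
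$$R_\mu(z)-1\quad\text{in type GL},\qquad \frac{(z+\frac12)R_\mu(z)-z+\frac12}{z}\quad\text{in type O}.$$

*Proof.* For $V$ purely even of large dimension, this is the Perelomov–Popov formula. See [Nz] for this form in the orthogonal case.

In general, $\operatorname{str}_VX^i$ acts on $\mathbb T$ by a combination of Brauer diagrams whose coefficients are polynomials in $\delta$. A diagram that is not a permutation kills $\mathbb T^0$ and has image in $\mathbb I$. So only the permutation part matters. For all large integers $\delta$, that part acts on the Specht module of $\mu$ by the coefficient of $z^{-i-1}$ in the stated function. Both sides are polynomial in $\delta$, so they agree for every $\delta$. ∎

The operators $\operatorname{str}_VX^i$ commute with all $G$-maps. Hence modules $H$ or $Q$ with different cores have no common composition factor. In particular,
$$m(\mu,\nu)=0\quad\text{unless $\mu$ and $\nu$ have the same core.}\tag{8}$$

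## 4. Rules for the multiplicity

Throughout this section, $\mu$ and $\nu$ have the same core. In type O, the operations of Lemmas 5 and 6(a) take place at positive positions and leave the origin unchanged.

**Lemma 5 (sliding).** *Exchanging a letter with an adjacent $\circ$ or $\times$, at the same positions in both diagrams, does not change $m$.*

*Proof.* Let $\kappa,\eta$ have the pattern $(\text{letter},\circ)$ or $(\times,\text{letter})$ at $(t-\frac12,t+\frac12)$. Each has exactly one $t$-successor, obtained by the exchange. That successor has exactly one $t$-predecessor. Apply Lemma 3 and (6). ∎

**Lemma 6 (deletion).**

*(a) Suppose two consecutive letters of $w(\mu)$ are $-+$. If the corresponding letters of $w(\nu)$ are $++$ or $--$, then $m(\mu,\nu)=0$. Otherwise there are labels $\kappa,\eta$ with a common core, whose words are obtained by deleting these two letters, such that*
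$$m(\mu,\nu)\le m(\kappa,\eta).$$
*Equality holds if the two letters of $w(\nu)$ are also $-+$.*

*(b) In type O, suppose the origin carries $\circ$ and $w(\mu)$ begins with $+$. There are labels $\kappa,\eta$ with a common core having $\times$ at the origin, whose words are obtained by deleting the first letter, such that $m(\mu,\nu)\le m(\kappa,\eta)$. Equality holds if $w(\nu)$ also begins with $+$.*

*Proof.* In (a), slide the two letters to adjacent positions $t\mp\frac12$. In (b), slide the first letter to position $1$ and take $t=\frac12$. In both cases $\mu=\kappa^+$, where $\kappa$ has $(\times,\circ)$ at these positions. Thus $H_\mu\subset F_tH_\kappa$.

If $\nu$ has $++$ or $--$ there, it has no $t$-predecessor. Otherwise it has exactly one, $\eta$, with the pattern $(\times,\circ)$. Formula (6) gives the vanishing and the inequalities.

It remains to prove the reverse inequality when $\nu=\eta^+$. Let $f:Q_\eta\to H_\kappa$ be a $G$-map, and put
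$$g=(X-t)\Pi_t\,(f\otimes1)=(f\otimes1)\,(X-t)\Pi_t .$$
By Lemma 3, the first expression has image in $H_{\kappa^+}$, and the second factors through $Q_{\eta^+}$. So $g$ defines a map $Q_\nu\to H_\mu$.

Moreover $\operatorname{str}_Vg=\gamma f$, where $\gamma$ is the coefficient of $(z-t)^{-2}$ in the scalar of Lemma 4 for $\kappa$. By (7), $R_\kappa$ has a double pole at $t$, and in type O we have $t>0$. Hence $\gamma\ne0$, and $f\mapsto g$ is injective. ∎

**Lemma 7 (minimal labels).** *If $w(\mu)=-^\infty$ in type O, or $w(\mu)=+^\infty-^\infty$ in type GL, then $m(\mu,\mu)=1$.*

*Proof.* Every other label with this core has more boxes. In type O it arises by changing letters $-$ to $+$. In type GL it arises by successive replacements of $+-$ by $-+$.

The module $\mathbb I$ is a quotient of a sum of smaller tensor spaces. By induction on the degree, it has a filtration by quotients of modules $Q_\kappa$ with $|\kappa|<|\mu|$. These labels have cores different from that of $\mu$, so $H_\mu\cap\mathbb I=0$. The natural map $H_\mu\to Q_\mu$ is thus injective, and it is an isomorphism because the dimensions agree.

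A $G$-map $Q_\mu\to H_\mu$ gives an endomorphism $f=\varepsilon_\mu f\varepsilon_\mu$ of $\mathbb T$. By the isomorphism just proved, $f$ is determined by its restriction to $H_\mu$. There it acts through its permutation part, which lies in $\varepsilon_\mu\mathbb C[\mathfrak S]\varepsilon_\mu=\mathbb C\varepsilon_\mu$. ∎

**Lemma 8 (reversal).** *In type O, suppose the origin does not carry $\circ$.*

*(a) Reversing the first letter of both words does not change $m$.*

*(b) If the words are $+-^\infty$ and $-^\infty$, then $m=0$.*

*Proof.* Suppose first that $\delta$ is odd, and slide the first letter to $\frac12$. Each label then has exactly one $0$-successor and one $0$-predecessor, both obtained by reversing that letter. So (6) gives (a). In (b), $|\mu|+|\nu|$ is now odd, so there are no invariants.

Now suppose $\delta$ is even, so the origin carries $\times$. Slide the first letter to $1$. Let $\kappa,\eta$ arise from $\mu,\nu$ by putting $(\circ,\times)$ at positions $(0,1)$. Their $(-\frac12)$-successors $\kappa^\pm,\eta^\pm$ have $(\times,\pm)$ there. We claim that
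$$F_{-1/2}H_\kappa\cong H_{\kappa^+}\oplus H_{\kappa^-}.\tag{9}$$

Put $M=H_{\kappa^-}$. By Lemma 3, $F_{1/2}M$ consists of traceless tensors and is a realization of $H_\kappa$. Define
$$\iota:M\to F_{1/2}M\otimes V\subset M\otimes V\otimes V$$
by inserting the invariant two-tensor and then applying $\Pi_{1/2}\otimes1$. The Casimir eigenvalues show that its image lies in $F_{-1/2}H_\kappa$.

The composite of $\iota$ with contraction of the last two factors is $\operatorname{str}_V\Pi_{1/2}$. This is a nonzero scalar on $M$ by Lemma 4, because (7) shows that $R_{\kappa^-}$ has a simple pole at $\frac12$. The same contraction kills the traceless submodule $H_{\kappa^+}$. Hence $\iota$ is injective and $\iota(M)\cap H_{\kappa^+}=0$. Counting dimensions in Lemma 3 proves (9).

Each of $\eta^\pm$ has $\eta$ as its only $(-\frac12)$-predecessor. By (6) and (9),
$$m(\kappa^+,\eta^\pm)+m(\kappa^-,\eta^\pm)=m(\kappa,\eta).\tag{10}$$
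By the symmetry of $m$, all row sums and column sums of the $2\times2$ matrix $\big(m(\kappa^\epsilon,\eta^{\epsilon'})\big)$ are equal. Its two diagonal entries therefore agree, as do its two off-diagonal entries. This proves (a).

In (b) we have $\kappa=\eta$, and Lemma 7 gives $m(\kappa,\kappa)=m(\kappa^-,\kappa^-)=1$. Then (10) gives $m(\kappa^+,\kappa^-)=0$. ∎

**Lemma 9 (existence).** *Let $k\ge1$, and suppose the words are*
$$\epsilon_1\cdots\epsilon_k-^\infty\quad\text{and}\quad\bar\epsilon_1\cdots\bar\epsilon_k-^\infty,$$
*preceded by $+^\infty$ in type GL. In type O, suppose that $k$ is odd if the origin carries $\circ$ and even otherwise. Then $m(\mu,\nu)\ge1$.*

*Proof.* Slide the common letters outward until the core and the differing letters fill an interval $I$. In type O this interval includes their mirror images. To the left of $I$ all symbols are $+$, and to the right all are $-$. On $I$ we have $A_\nu=B_\mu$ and $B_\nu=A_\mu$.

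Put $j=|A_\mu\cap I|$. Then $\alpha_i=0$ for $i>j$, so $\min I=\rho+\frac12-j$. The same calculation for $\nu$ shows that all four sets have $j$ points in $I$. The calculation for $B_\mu$ then gives $\max I=-\min I$. Consequently
$$l:=|I|-j=j-2\rho,$$
and $j,l\ge1$ because $k\geq1$.

Subsets of $I$ of size $j$ encode partitions inside the rectangle $(l^j)$, and reflection encodes taking the complement in that rectangle. So in type O, $\mu$ and $\nu$ are complementary. In type GL, $\alpha,\beta'$ are complementary, and so are $\beta,\alpha'$.

In type O, $l=|I\setminus A_\mu|$ is even by the hypothesis on $k$. Take $J=\mathrm{Sym}(r,\mathbb R)$ with $\lambda=\delta/2$ and $r_1,r_2$ large. The component $\mathcal P_{((l/2)^j)}$ is $S_{(l^j)}\mathbb C^r$. Its coefficient in (3) is $\frac12(\delta+l-j-1)=0$.

In type GL, take $J=\mathrm{Herm}(r,\mathbb C)$ and the component $\mathcal P_{(l^j)}=S_{(l^j)}\mathbb C^r\boxtimes S_{(l^j)}\mathbb C^r$. Its coefficient in (3) is $\delta+l-j=0$.

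In both cases the whole component lies in $\mathrm{Sol}_\lambda$. The Littlewood–Richardson coefficient of a rectangle at two complementary partitions is $1$. Hence this component contains the type $(\mu,\nu)$, and Lemma 2 applies. ∎

## 5. Proof of Theorem B

By Proposition 1, Lemma 2 and (8), it suffices to compute $m(\mu,\nu)$ for integral $\delta$ and equal cores. We allow $k=0$, which is the case $\mu=\nu$.

By Lemma 6(a), deleting a common pair $-+$ preserves $m$. So we may assume that every $u_i$ consists of plus signs followed by minus signs.

If $k>0$ and (i) fails, some differing letter is now immediately preceded by a common $-$ or immediately followed by a common $+$. One word then has $-+$ where the other has two equal signs, and $m=0$ by Lemma 6(a).

We are left with the words
$$+^b\epsilon_1\cdots\epsilon_k-^\infty,\qquad +^b\bar\epsilon_1\cdots\bar\epsilon_k-^\infty,$$
where $b=\infty$ in type GL.

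**Type GL.** The definition of $A_\mu$ gives $|A_\mu\setminus A_\nu|=|A_\nu\setminus A_\mu|$. So exactly half the $\epsilon_i$ are $+$. If $k>0$, two consecutive $\epsilon_i$ differ, and Lemma 6(a) deletes them without decreasing $m$. Repeating this leads to Lemma 7, so $m\le1$. Equality follows from Lemma 7 for $k=0$ and from Lemma 9 for $k>0$.

**Type O, no $\circ$ at the origin.** If $b\ge2$, reverse the first letter by Lemma 8(a) and delete the resulting common pair $-+$. This lowers $b$ by two and preserves $m$. So assume $b\le1$.

If $b=1$, reverse the first letter. We obtain $m=1$ for $k=0$ by Lemma 7, and $m=0$ for $k>0$ by Lemma 6(a).

Let $b=0$. If $k\ge2$, we can arrange $\epsilon_1\ne\epsilon_2$ by Lemma 8(a), and then delete these letters without decreasing $m$. The process ends at $k=0$, where $m=1$ by Lemma 7, or at $k=1$, where $m=0$ by Lemma 8(b). Thus $m=0$ for odd $k$ and $m\le1$ for even $k$. Lemma 9 gives equality for even $k>0$.

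In this case, therefore, $m=1$ exactly when $k=0$ or both $b$ and $k$ are even. Otherwise $m=0$.

**Type O, $\circ$ at the origin.** If $b\ge1$, Lemma 6(b) leads, with equality, to the previous case with $b-1$ in place of $b$. So $m=1$ exactly when $k=0$, or $b$ is odd and $k$ is even. Otherwise $m=0$.

If $b=k=0$, apply Lemma 7. If $b=0$ and $k\ge1$, Lemma 6(b) bounds $m$ by its value in the previous case with $b=0$ and $k-1$ differing letters. Thus $m=0$ for even $k$ and $m\le1$ for odd $k$. Lemma 9 gives equality for odd $k$.

These are exactly the stated conditions. ∎

## 6. Proof of Theorem C

### 6.1 Rank two

Formula (1) gives
$$\mathcal B_{c_1}=s_1\partial_{s_1}^2+(\lambda+v\cdot\partial_v)\partial_{s_1}+\tfrac14s_2\Delta_v,$$
and the symmetric formula for $\mathcal B_{c_2}$. An equivariant map from the type $(p_1,p_2,n)$ to $\mathcal P$ has the form
$$Y\longmapsto Y(v)\sum_{i\ge0}\gamma_i\,(v\cdot v)^i s_1^{p_1-i}s_2^{p_2-i},$$
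with $\gamma_i=0$ for $i>\min(p_1,p_2)$. It is killed by $\mathcal B_{c_j}$ exactly when
$$(i+1)(i+n+\tfrac a2)\,\gamma_{i+1}=-(p_j-i)(p_j+i+n+\lambda-1)\,\gamma_i\qquad(i\ge0).\tag{11}$$

Either recursion alone determines the solution from $\gamma_0$. Comparing the two at $i=0$ shows that a nonzero common solution requires
$$(p_1-p_2)(p_1+p_2+n+\lambda-1)=0.$$
Conversely, under this condition the recursions coincide for every $i$, and their solution vanishes for $i>\min(p_1,p_2)$. This proves part 1.

### 6.2 The Albert algebra

We use two facts about the generalized Verma modules of $\mathfrak{so}_{12}$ in Theorem C [BC, ES]:

- every Hom space between two of them has dimension at most one;
- $\operatorname{Hom}(N,N_0)\ne0$ exactly for $N=N_0,N_1,N_{10}$.

The space $\mathcal P$ is the scalar generalized Verma module dual to $\pi_\lambda$, with the two abelian nilradicals acting by multiplication and by Bessel operators. The subspace $\mathrm{Sol}_\lambda$ consists of its $\mathfrak g(\mathbf c)$-singular vectors.

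Filter $\mathcal P$ by degree in the sixteen off-diagonal variables. Their $l$th symmetric power is the multiplicity-free sum of the $\mathfrak{so}_{10}$-modules of highest weights $(\frac l2,\frac n2,\frac n2,\frac n2,\frac n2)$, for $0\le n\le l$ and $n\equiv l \pmod 2$. By the Poincaré–Birkhoff–Witt theorem, the filtration has factors
$$Z(\lambda+l)\boxtimes M(l,n),$$
each occurring once. Here $Z(w)$ is the $\mathfrak{sl}_2$ Verma module of lowest weight $w$.

Up to normalization and additive constants, the two quadratic Casimirs act on this factor by $(\lambda+l-1)^2$ and by the squared length of
$$(5-\lambda-\tfrac l2,\ \tfrac l2+4,\ \tfrac n2+3,\ \tfrac n2+2,\ \tfrac n2+1,\ \tfrac n2).$$
The first eigenvalue determines $l$ up to $l\mapsto l^*=2-2\lambda-l$. This substitution exchanges the first two coordinates above, so the second eigenvalue then determines $n$. Thus two distinct factors have the same eigenvalues exactly when they are partners.

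Decompose $\mathcal P$ into joint generalized eigenspaces of the two Casimirs. Each target occurs in at most one summand. If $(l,n)$ has no partner, its summand is $Z(\lambda+l)\boxtimes M(l,n)$, and $Z(\lambda+l)$ is simple. This gives the first list.

Now let $\lambda+l\in\mathbb Z_{\le0}$, so that $M(l,n)=N_0$ and $M(l^*,n)=N_1$. Singular vectors in this summand have $\mathfrak{sl}_2$-weight $\lambda+l$ or $\lambda+l^*$. The first weight space is $N_0$, and it is killed by $\mathcal B_{c_1}$. It contributes $i=0,1,10$.

The second weight space $W$ fits into an exact sequence of $\mathfrak{so}_{12}$-modules
$$0\to N_0\to W\to N_1\to0.\tag{12}$$
The weight space immediately below it is isomorphic to $N_0$. So $\mathcal B_{c_1}$ is a map $W\to N_0$. It kills the submodule $N_0$, because $Z(\lambda+l)$ has a singular vector of weight $\lambda+l^*$.

*The sequence (12) does not split.* Choose a Jordan frame $c_1=e_1,e_2,e_3$, with the first $\mathfrak{so}_{10}$ weight coordinate given by $L(e_2-e_3)$. Consider the image of a highest vector under a map $N_1\to W$. It has degree $l^*/2$ for both $L(e_2+e_3)$ and $L(e_2-e_3)$, hence degree zero for $L(e_3)$.

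It is therefore a polynomial on the rank-two algebra $J(e_1+e_2,1)$, and a highest vector of a fixed type there. It is killed by $\mathcal B_{e_2}$, so (11) determines it up to a scalar. Hence $\dim\operatorname{Hom}(N_1,W)\le1$. A splitting would give dimension two.

Let $\Theta$ be the translation functor onto the wall of the first simple root, and let $\Theta'$ be its adjoint. By the standard translation rules [H], $\Theta N_0=\Theta N_1$ and $\Theta N_9=\Theta N_{10}$ are generalized Verma modules, and $\Theta$ kills the other generalized Verma modules in the block. Also, $\Theta'\Theta N_0$ is projective in parabolic category $\mathcal O$, with submodule $N_0$ and quotient $N_1$.

Projectivity gives a map $\Theta'\Theta N_0\to W$ over $N_1$. On $N_0$ it is a scalar, and this scalar is nonzero because (12) does not split. So the map is an isomorphism, and
$$\operatorname{Hom}(N,W)=\operatorname{Hom}(\Theta N,\Theta N_0).$$
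This space vanishes unless $N=N_0,N_1,N_9,N_{10}$, and it has dimension at most one. It is nonzero for $N_0$ and $N_{10}$ because $N_0\subset W$. Hence it is also nonzero for $N_1$ and $N_9$.

For $i=0,1,10$, the resulting map $N_i\to W$ lands in $N_0$, so it is killed by $\mathcal B_{c_1}$. For $i=9$, its composite with $\mathcal B_{c_1}$ lies in $\operatorname{Hom}(N_9,N_0)=0$. This gives the second list and completes the proofs of Theorems C and A. ∎

## 7. A consequence, and what remains open

**Corollary.** *Let $\mathbf c=(c_1,c_2)$, and let $\tau$ be an irreducible summand of $\mathbb C[J(\mathbf c)^\perp]$. At every $\lambda_0\in\mathbb C$ there is exactly one symmetry breaking operator of type $\tau$, up to a scalar. Its symbol is the leading Laurent coefficient of $\Gamma_\lambda^{-1}|_\tau$ at $\lambda_0$.*

*Proof.* That coefficient is nonzero and equivariant. It takes values in $\mathrm{Sol}_{\lambda_0}$ by Proposition 1, since $\mathcal B_u$ is polynomial in $\lambda$. Theorem A gives uniqueness. ∎

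In particular, the Böcherer–Ibukiyama operators are unique at every complex weight.

For two blocks and a scalar source, the classification is complete. For the additional operators in Theorem B, the existence proof is a recursion starting from rectangular components of $\mathcal P$, and I do not give a closed formula. I do not treat vector-valued sources, or three or more blocks at singular weights.
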